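# Charm power corrections to ε′/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current predictions of ε′/ε integrate out the charm quark and drop the terms of order $1/m_c^2$. We study these terms. The one-loop dimension-eight $\Delta S=1$ Hamiltonian is written with five operators, whose $K\to\pi\pi$ matrix elements are analysed at leading order in the $1/N$ and chiral expansions. Two vanish, two factorize and are obtained in closed form, and only one is non-factorizable. We show that its matrix element can be extracted from three-flavour two-point functions. We estimate a shift $\delta(\epsilon'/\epsilon)=(-0.4\pm0.4)\times10^{-4}$, which brings the lattice-based prediction to $(17.0\pm6.1)\times10^{-4}$. The error on the shift rests on assumed ranges for two hadronic constants. The total uncertainty on ε′/ε is not reduced.

## 1 Introduction

Direct CP-violation in kaon decays is a sensitive probe of the Standard Model, provided that every step from the electroweak scale to the kaon mass is under control. The next-to-leading analysis of Ciuchini, Franco, Martinelli and Reina [1] gave $\epsilon'/\epsilon=(3.1\pm2.5\pm0.3)\times10^{-4}$. Experiment has since established the value $(16.6\pm2.3)\times10^{-4}$ [2].

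Theory has also moved on. With physical lattice matrix elements, RBC-UKQCD obtain $(21.7\pm8.4)\times10^{-4}$ [3]. After adding isospin breaking and next-to-next-to-leading electroweak penguins, ref. [4] finds

$$\epsilon'/\epsilon=(17.4\pm6.1)\times10^{-4}\quad\text{or}\quad(13.9\pm5.2)\times10^{-4},\tag{1}$$

with isospin breaking in the octet [5] or nonet [6] scheme respectively. Chiral perturbation theory gives $(14\pm5)\times10^{-4}$ [5]. The present status is summarized in ref. [7].

These predictions all use a three-flavour Hamiltonian of dimension six. The neglected terms are nominally of order $M_K^2/m_c^2\simeq15\%$. Ref. [8] lists them as a systematic error of unknown size, to be determined by a future four-flavour simulation.

The closest earlier work is by Penin and Pivovarov [9]. They derived the $1/m_c^2$ Hamiltonian and estimated its effect by factorization, using the mixed quark–gluon condensate. Both ideas are theirs. We rederive the Hamiltonian in a form suited to the $1/N$ expansion, and have not compared the two operator bases term by term. Power corrections to $\epsilon$ have been treated with similar methods in refs. [10, 11].

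What we add, to our knowledge, is the following:

- the complete matrix element at leading order in $1/N$ and in the chiral expansion, eq. (26);
- the isolation of a single non-factorizable operator, and a formula for it that needs no four-flavour simulation, eq. (27);
- the inclusion of the correction in the predictions (1).

We fall short of a first-principles number, because two constants in eq. (26) are only estimated in size.

Section 2 recalls how the correction enters ε′/ε. Section 3 introduces the Hamiltonian at the charm threshold, and section 4 computes the charm loop. The dimension-eight operators are analysed in section 5. The final formulae are collected in section 6 and the numerical results in section 7.

## 2 Direct CP-violation in $K\to\pi\pi$ decays

Let $\lambda_q=V_{qd}V_{qs}^*$ and $\tau=-\lambda_t/\lambda_u$. Below the charm threshold,

$$\mathcal H=\frac{G_F}{\sqrt2}\lambda_u\sum_i(z_i+\tau y_i)\,Q_i .\tag{2}$$

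The QCD penguins contribute to ε′/ε the amount [4]

$$-\frac{\omega_+}{\sqrt2\,|\epsilon|}\,\frac{\mathrm{Im}A_0}{\mathrm{Re}A_0}\,(1-\hat\Omega_{\rm eff}).$$

Here $\hat\Omega_{\rm eff}$ describes isospin breaking, while $\omega_+\simeq\mathrm{Re}A_2/\mathrm{Re}A_0$ and $\mathrm{Re}A_0$ are taken from experiment. In QCD, the operators generated by a charm loop transform as $(8_L,1_R)$, like $Q_6$. Their effect can therefore be written as a shift $\delta y_6$:

$$\delta(\epsilon'/\epsilon)=\mathrm{Im}\lambda_t\;r\,(1-\hat\Omega_{\rm eff})\;\delta y_6\,\langle Q_6\rangle_0 ,\qquad r=\frac{G_F\,\omega_+}{2|\epsilon|\,\mathrm{Re}A_0}.\tag{3}$$

## 3 The effective Hamiltonian at the charm threshold

With four flavours, and leaving aside the electroweak penguins, one has [1]

$$\mathcal H=\frac{G_F}{\sqrt2}\lambda_u\Big\{(1-\tau)\sum_{i=1}^{2}C_i\,(Q_i-Q_i^c)+\tau\sum_{i=1}^{6}C_iQ_i\Big\}.\tag{4}$$

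The operators containing charm are

$$Q_2^c=(\bar s_\alpha d_\beta)_{V-A}(\bar c_\beta c_\alpha)_{V-A},\qquad Q_{4,6}=(\bar s_\alpha d_\beta)_{V-A}\sum_q(\bar q_\beta q_\alpha)_{V\mp A},$$

and their colour-diagonal partners $Q_1^c$ and $Q_{3,5}$.

We work in Euclidean space, with $N$ colours, $\gamma_5q_{R,L}=\pm q_{R,L}$ and $\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. The field $A_\mu$ in $D_\mu=\partial_\mu+A_\mu$ is anti-Hermitian and includes the coupling $g$. We define

$$G_{\mu\nu}=[D_\mu,D_\nu],\qquad J_\nu=D_\mu G_{\mu\nu},\qquad E=\tfrac12\sigma_{\mu\nu}G_{\mu\nu},\qquad \not\!\!D^{\,2}=D^2+E .$$

The dual field is fixed by $\tilde E\equiv\frac12\sigma_{\mu\nu}\tilde G_{\mu\nu}=\gamma_5E$, so no convention for the Levi-Civita tensor is needed. The gauge action $-\mathrm{tr}\,G_{\mu\nu}G_{\mu\nu}/2g^2$ gives the equation of motion

$$(J_\nu)_{\alpha\beta}=-\frac{g^2}{2}\sum_q\Big(\bar q_\beta\gamma_\nu q_\alpha-\frac{\delta_{\alpha\beta}}{N}\,\bar q\gamma_\nu q\Big).\tag{5}$$

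Let $S=(\not\!\!D+m_c)^{-1}$ be the charm propagator in a gluon background. We introduce the colour matrices

$$\mathcal V_\mu=\mathrm{tr}_D\,\gamma_\mu S(x,x),\qquad \mathcal V^5_\mu=\mathrm{tr}_D\,\gamma_\mu\gamma_5S(x,x),$$

where $\mathrm{tr}_D$ is the Dirac trace and $\mathrm{tr}$ the colour trace. Contracting the charm fields, the coefficient of $\tau$ in the braces of eq. (4) receives the term

$$-2\,\bar s_L\gamma_\mu\Big[c_V\mathcal V_\mu-c_A\mathcal V_\mu^5+c_0\,\mathrm{tr}\,\mathcal V_\mu-c_S\,\mathrm{tr}\,\mathcal V^5_\mu\Big]d_L ,\tag{6}$$

with $c_{V,A}=C_2+C_4\pm C_6$ and $c_{0,S}=C_1+C_3\pm C_5$. The $1/m_c^2$ part of the loop is ultraviolet finite, so four-dimensional Dirac algebra can be used.

## 4 The charm loop

We use the heat-kernel expansion $\langle x|\exp(t\not\!\!D^{\,2})|x\rangle=(4\pi t)^{-2}\sum_na_nt^n$ [12]. Under the full trace, and up to total derivatives,

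$$a_2=\frac{E^2}{2}+\frac{G^2}{12},\qquad a_3=\frac{E^3}{6}-\frac{(D_\mu E)^2}{12}+\frac{EG^2}{12}-\frac{J^2}{60}+\frac{T}{90},\tag{7}$$

where $G^2=G_{\mu\nu}G_{\mu\nu}$ and $T=G_{\mu\nu}G_{\nu\rho}G_{\rho\mu}$.

**Vector loop.** Under the colour trace one has $\mathrm{tr}_DE=0$, $\mathrm{tr}_DE^2=-2G^2$ and $\mathrm{tr}_DE^3=4T$. The Bianchi identity gives $\int\mathrm{tr}(D_\rho G_{\mu\nu})^2=\int\mathrm{tr}(2J^2-4T)$. The traced coefficient $a_3$ is therefore

$$\tfrac23T+\tfrac16(2J^2-4T)-\tfrac1{15}J^2+\tfrac2{45}T=\tfrac4{15}J^2+\tfrac2{45}T .$$

Inserting it in $\Gamma=-\ln\det(\not\!\!D+m_c)=\frac12\int\frac{dt}{t}e^{-tm_c^2}\,\mathrm{Tr}\exp(t\not\!\!D^{\,2})$, we find

$$\Gamma=\int d^4x\;\mathrm{tr}\Big[-\frac{\ell}{48\pi^2}\,G^2+\frac{1}{120\pi^2m_c^2}\Big(J^2+\frac T6\Big)\Big],\qquad \ell=\ln\frac{\mu^2}{m_c^2}.\tag{8}$$

The vector loop follows from $\delta\Gamma=-\int\mathrm{tr}\,\delta A_\mu\mathcal V_\mu$. Using $\delta G_{\mu\nu}=D_\mu\delta A_\nu-D_\nu\delta A_\mu$ and $D_\mu J_\mu=0$, the three variations are

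$$\begin{aligned}
\delta\!\int\mathrm{tr}\,G^2&=-4\int\mathrm{tr}\,\delta A_\mu J_\mu ,\\
\delta\!\int\mathrm{tr}\,J^2&=2\int\mathrm{tr}\,\delta A_\mu\big(D^2J_\mu+2[G_{\mu\nu},J_\nu]\big),\\
\delta\!\int\mathrm{tr}\,T&=-3\int\mathrm{tr}\,\delta A_\mu\,D_\nu[G_{\mu\rho},G_{\rho\nu}] .
\end{aligned}$$

Hence

$$\mathcal V_\mu=-\frac1{12\pi^2}\Big\{\ell J_\mu+\frac{1}{5m_c^2}\Big(D^2J_\mu+2[G_{\mu\nu},J_\nu]-\tfrac14D_\nu[G_{\mu\rho},G_{\rho\nu}]\Big)\Big\},\tag{9}$$

and $\mathrm{tr}\,\mathcal V_\mu=0$.

There are two simple checks. Through eqs. (5) and (6), the first term gives the known penguin logarithm $-(\alpha_s\ell/12\pi)\,[Q_4+Q_6-(Q_3+Q_5)/N]$. For an abelian field of Euclidean momentum $q$, the braces contain $\ell-q^2/5m_c^2$, the usual expansion of the vacuum polarization.

**Axial loop.** Charge conjugation and parity allow, at dimension five, only anticommutators of one $G$ and one $\tilde G$, with one derivative. Write $G\tilde G=G_{\nu\rho}\tilde G_{\nu\rho}$. The Bianchi identity and the relation $\{G_{\mu\rho},\tilde G_{\nu\rho}\}=\frac12\delta_{\mu\nu}G\tilde G$ leave two structures:

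$$\mathcal V^5_\mu=u\,D_\mu(G\tilde G)+v\,\{\tilde G_{\mu\nu},J_\nu\}.$$

Both coefficients can be fixed in an abelian background, where

$$\partial_\mu\mathcal V_\mu^5=u\,\partial^2(G\tilde G)+v\,\tilde G_{\mu\nu}\partial^2G_{\mu\nu}.\tag{10}$$

The axial Ward identity equates this to $2m_c\,\mathrm{tr}_D\gamma_5S$ plus the anomaly. The anomaly cancels the $a_2$ term of the expansion, so

$$\partial_\mu\mathcal V^5_\mu=\frac{\mathrm{tr}_D\gamma_5a_3}{8\pi^2m_c^2}.$$

Here we need the unintegrated $a_3$. Only its terms $\frac16E\,\partial^2E+\frac1{12}(\partial_\mu E)^2$ [12] survive the trace. With $\mathrm{tr}_D\gamma_5E^2=-2G\tilde G$, they give

$$\mathrm{tr}_D\gamma_5a_3=-\tfrac16\big[\tfrac12\partial^2(G\tilde G)+\tilde G_{\mu\nu}\partial^2G_{\mu\nu}\big].$$

Comparison with eq. (10) yields

$$\mathcal V^5_\mu=-\frac{1}{96\pi^2m_c^2}\Big(D_\mu(G\tilde G)+2\{\tilde G_{\mu\nu},J_\nu\}\Big).\tag{11}$$

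The colour trace of this expression has the form found in ref. [13].

## 5 The dimension-eight operators

From eqs. (6), (9) and (11), the CP-violating Hamiltonian at order $1/m_c^2$ is

$$\mathcal H^{(8)}=\frac{G_F}{\sqrt2}\,\frac{\lambda_u\tau}{30\pi^2m_c^2}\Big[c_V\Big(O_1-\tfrac14O_G\Big)-\tfrac54c_AO_2-\tfrac58c_AO_3-\tfrac58c_SO_4\Big],\tag{12}$$

where

$$\begin{aligned}
O_1&=\bar s_L\gamma_\mu\big(D^2J_\mu+2[G_{\mu\nu},J_\nu]\big)d_L ,\\
O_2&=\bar s_L\gamma_\mu\{\tilde G_{\mu\nu},J_\nu\}\,d_L ,\\
O_3&=\bar s_L\gamma_\mu\big(D_\mu(G\tilde G)\big)d_L ,\\
O_4&=(\bar s_L\gamma_\mu d_L)\;\mathrm{tr}\big[\partial_\mu(G\tilde G)+4\tilde G_{\mu\nu}J_\nu\big],\\
O_G&=\bar s_L\gamma_\mu\big(D_\nu[G_{\mu\rho},G_{\rho\nu}]\big)d_L .
\end{aligned}\tag{13}$$

We evaluate them in the isospin limit, at $O(p^2)$ and at leading order in $1/N$. In this limit, products of gauge-invariant operators factorize, and the $1/N$ term of eq. (5) can be dropped.

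Let $U$ be the Goldstone field, $M$ the quark mass matrix and $X=\partial_\nu U^\dagger\partial_\nu U$. At $O(p^2)$, an $(8_L,1_R)$ operator is a multiple of $X_{ds}$ plus weak mass terms, $(M^\dagger U)_{ds}$ and $(U^\dagger M)_{ds}$. The latter are total divergences and do not contribute to physical decays [14].

### 5.1 Operators that do not contribute

Integrating by parts and using the Dirac equation,

$$O_3=-m_s\,\bar s_R\,G\tilde G\,d_L+m_d\,\bar s_L\,G\tilde G\,d_R .$$

At $O(p^2)$ this is a weak mass term, for any $N$.

The second factor of $O_4$ is a colour-singlet, isoscalar axial vector that conserves strangeness. After factorization it would have to connect the vacuum to zero, one or two pions. These cases are forbidden by Lorentz invariance, isospin and parity respectively. Thus neither $O_3$ nor $O_4$ contributes.

### 5.2 Left–right terms of $O_1$ and $O_2$

We insert eq. (5) and first keep the right-handed part of the quark current. A sum over $q=u,d,s$ is understood. The Fierz identities are

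$$d_L\bar q_R=-\tfrac12(\bar q_Rd_L)P_L+\dots,\qquad q_R\bar s_L=-\tfrac12(\bar s_Lq_R)P_R+\dots,\tag{14}$$

where the dots are tensor terms. These lead to products of two antisymmetric tensors. Each such tensor needs two derivatives, so the products are $O(p^4)$.

Three products of colour singlets appear:

$$\begin{aligned}
\Pi&=(\bar s_Lq_R)(\bar q_Rd_L)=-Q_6/8,\\
K&=(\bar s_LD_\nu q_R)(\bar q_R\overleftarrow D_\nu d_L),\\
W&=(\bar s_LEq_R)(\bar q_Rd_L)+(\bar s_Lq_R)(\bar q_REd_L).
\end{aligned}\tag{15}$$

In the following, the arrow gives the result of placing a colour matrix between $\bar s_L\gamma_\mu$ and $d_L$. From $\gamma_\mu\gamma_\mu=4$ one gets $J_\mu\to g^2\Pi$. From $\gamma_\mu\gamma_\nu G_{\mu\nu}=2E$ one gets

$$G_{\mu\nu}J_\nu\to\frac{g^2}{2}(\bar s_LEq_R)(\bar q_Rd_L),\qquad J_\nu G_{\mu\nu}\to-\frac{g^2}2(\bar s_Lq_R)(\bar q_REd_L).\tag{16}$$

Replacing $G$ by $\tilde G$ changes the sign of the second expression only, because $\tilde E=\gamma_5E$.

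In $D^2J_\mu$ we distribute the derivatives over $q$ and $\bar q$. We then use $D^2q=-Eq$ and $\bar q\overleftarrow D^2=-\bar qE$, which hold up to $O(m_q^2)$. Altogether,

$$D^2J_\mu\to g^2(2K-W),\qquad [G_{\mu\nu},J_\nu]\to\frac{g^2}2W,\qquad\{\tilde G_{\mu\nu},J_\nu\}\to\frac{g^2}{2}W .\tag{17}$$

The term $W$ cancels in $O_1$, so

$$O_1^{LR}=2g^2K,\qquad O_2^{LR}=\tfrac12g^2W .\tag{18}$$

To reduce $K$, write $D_\nu=\frac12\{\gamma_\nu,\not\!\!D\}$ and apply the Dirac equation, as in ref. [11]:

$$\bar s_LD_\nu q_R=\tfrac12\partial_\nu(\bar s_Lq_R)+\tfrac12\partial_\mu(\bar s_L\sigma_{\mu\nu}q_R)+O(m_q)\times\text{currents}.$$

The last two terms are $O(p^3)$. Therefore $K=\frac14\,\partial_\nu(\bar s_Lq_R)\,\partial_\nu(\bar q_Rd_L)$.

After the lowest-order equation of motion is used, the general form of the two densities is

$$\begin{aligned}
\bar s_Lq_R&=-b\,\big[U(1-X/\Lambda^2)\big]_{qs},\\
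\bar s_LEq_R&=-b\,\Big[U\Big(\frac{m_0^2}{2}\,(1-X/\Lambda^2)-kX\Big)\Big]_{qs}.
\end{aligned}\tag{19}$$

We have omitted terms containing $M$ or flavour traces. In the products (15) they give weak mass terms or are flavour diagonal.

The first line is standard [15]. It contains $b=BF^2/2$, with $F\simeq92$ MeV, and

$$B=\frac{M_K^2}{m_s+m_d},\qquad \Lambda^2=\frac{F^2}{4L_5}=\frac{M_K^2-M_\pi^2}{f_K/f_\pi-1}.$$

The second line contains the usual mixed-condensate parameter, $m_0^2=2\langle\bar qEq\rangle/\langle\bar qq\rangle$, and defines a dimensionless constant $k$.

Since $U^\dagger U=1$, the $O(p^0)$ terms drop out of the products:

$$\Pi=-\frac{2b^2}{\Lambda^2}X_{ds},\qquad K=\frac{b^2}{4}X_{ds}=-\frac{\Lambda^2}{8}\,\Pi,\qquad W=(m_0^2+k\Lambda^2)\,\Pi .\tag{20}$$

This cancellation makes the $O(p^2)$ terms of eq. (19) as important as the condensates. A complete leading-order result must therefore contain $K$ and $k$ as well as $m_0^2$.

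### 5.3 Left–left terms of $O_1$ and $O_2$

Denote $(\bar s_L\Gamma_\rho q_L)(\bar q_L\Gamma'_\rho d_L)$ by $(\Gamma|\Gamma')$, so that $(\gamma|\gamma)=Q_4/4$. We use

$$d_L\bar q_L=-\tfrac12(\bar q_L\gamma_\rho d_L)P_L\gamma_\rho ,\qquad G_{\mu\nu}\gamma_\mu\gamma_\rho\gamma_\nu=-\{\gamma_\rho,E\}.$$

The same steps as above give

$$\begin{aligned}
D^2J_\mu&\to\frac{g^2}{2}\Big[(\gamma E|\gamma)+(\gamma|E\gamma)-2(\gamma D_\nu|\overleftarrow D_\nu\gamma)\Big],\\
[G_{\mu\nu},J_\nu]&\to-\frac{g^2}{4}\Big[(\{\gamma,E\}|\gamma)+(\gamma|\{\gamma,E\})\Big],\\
\{\tilde G_{\mu\nu},J_\nu\}&\to-\frac{g^2}{4}\Big[(\{\gamma,\tilde E\}|\gamma)-(\gamma|\{\gamma,\tilde E\})\Big].
\end{aligned}\tag{21}$$

The term with two derivatives is a product of rank-two tensors and is $O(p^4)$. At $O(p)$, every left-handed vector bilinear is a constant multiple of the current. The last line of eq. (21) therefore vanishes. The first two lines involve only the twist-four parameter $\delta^2$ [16], defined by

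$$\bar q_L\{\gamma_\rho,E\}q'_L=2\delta^2\,\bar q_L\gamma_\rho q'_L+O(p^3).$$

We obtain

$$O_1^{LL}=(g^2\delta^2-2g^2\delta^2)\,(\gamma|\gamma)=-\tfrac14g^2\delta^2Q_4,\qquad O_2^{LL}=0 .\tag{22}$$

At the same order $Q_4=-F^4X_{ds}$. By eq. (20), this means

$$Q_4=-\frac{\Lambda^2}{4B^2}\,Q_6 .\tag{23}$$

## 6 Formulae for the correction

Equations (18), (20), (22) and (23) give

$$\langle O_1\rangle=\frac{g^2}{8}\Big(\frac{\Lambda^2}{4}+\frac{\delta^2\Lambda^2}{2B^2}\Big)\langle Q_6\rangle,\qquad \langle O_2\rangle=-\frac{g^2}{16}\,(m_0^2+k\Lambda^2)\,\langle Q_6\rangle .\tag{24}$$

The operator $O_G$ is of the same order in $1/N$, but it is a single colour singlet and does not factorize. We parametrize it by a constant $h$ of mass dimension two:

$$\langle O_G\rangle=-\frac{g^2}{8}\,h\,\langle Q_6\rangle .\tag{25}$$

Substitution in eq. (12) gives our main result,

$$\boxed{\;\delta y_6=\frac{\alpha_s}{60\pi m_c^2}\left[c_V\Big(\frac{\Lambda^2}{4}+\frac{\delta^2\Lambda^2}{2B^2}+\frac h4\Big)+\frac58\,c_A\,\big(m_0^2+k\Lambda^2\big)\right]\;}\tag{26}$$

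The CP-conserving shift $\delta z_6$ is given by the same expression with $c_V=c_A=-C_2$.

Three features of eq. (26) deserve comment.

- The mixed condensate enters only through the axial loop. Keeping the gluon virtuality $D^2J_\mu$ alone would give a term in $c_Vm_0^2$, which gauge invariance cancels in eq. (17).
- One-loop chiral graphs are proportional to the $O(p^2)$ octet coupling. They cancel in the ratios (24) and (25). Using the lattice value of $\langle Q_6\rangle_0$ in eq. (3) therefore includes them, together with the leading final-state interaction.
- Beyond one loop, the separation of $m_0^2$ and $h$ from the perturbative series for $y_6$ requires a prescription [17]. This lies outside our accuracy.

The constant $h$ can be measured without a charm quark and without $\pi\pi$ states. Let $Y_\mu$ be either $J_\mu$ or $D_\nu[G_{\mu\rho},G_{\rho\nu}]$, and write $\bar s_L\gamma_\mu Y_\mu d_L=g_YX_{ds}$, up to weak mass terms. Add to the three-flavour Lagrangian the term

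$$\zeta\,\bar q\,\kappa\,\gamma_\mu Y_\mu\,q,\qquad \kappa=\mathrm{diag}(1,1,-2).$$

Its left-handed part lies in the same octet as $\bar s_L\gamma_\mu Y_\mu d_L$, and its right-handed part is the parity image. The chiral Lagrangian thus changes by

$$\zeta g_Y\,\mathrm{Tr}\,\kappa\,(\partial_\nu U^\dagger\partial_\nu U+\partial_\nu U\partial_\nu U^\dagger).$$

On the pion fields, this replaces $F^2/4$ by $F^2/4+2\zeta g_Y$. Since $\bar s_L\gamma_\mu J_\mu d_L=-g^2(Q_4+Q_6)/8$ at large $N$, in the chiral limit

$$g_Y=\frac18\frac{\partial F_\pi^2}{\partial\zeta}\bigg|_{\zeta=0},\qquad h=\Big(1-\frac{\Lambda^2}{4B^2}\Big)\,\frac{g_{D[G,G]}}{g_J}.\tag{27}$$

The first relation holds for any $N$. It also applies to $O_1$ and, with an axial coupling, to $O_2$. These couplings are therefore slopes of the pion decay constant under a change of the Dirac operator. On a lattice, their power-divergent mixing with dimension-six operators would have to be subtracted.

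## 7 Results

We evaluate eq. (26) at $\mu=1.3$ GeV with the inputs of table 1. The values of $c_{V,A}$ come from the leading-order coefficients of ref. [1] at $1.5$ GeV. The difference of scale is beyond our accuracy.

| Parameter | Value | Source |
|---|---|---|
| $\alpha_s$, $m_c$ | $0.38$, $1.27$ GeV | |
| $c_V$, $c_A$ | $1.054$, $1.186$ | [1] |
| $M_K$, $M_\pi$ | $497.6$, $135$ MeV | |
| $f_\pi$, $f_K/f_\pi$ | $130.4$ MeV, $1.194$ | [4] |
| $m_s+m_d$ | $114.3$ MeV | [4] |
| $B_6^{(1/2)}$ | $1.36\pm0.23$ | [3, 4] |
| $\mathrm{Im}\lambda_t$ | $(1.45\pm0.08)\times10^{-4}$ | [4] |
| $\omega_+$, $\lvert\epsilon\rvert$ | $0.0453$, $2.228\times10^{-3}$ | [4] |
| $\mathrm{Re}A_0$ | $2.704\times10^{-7}$ GeV | [4] |
| $\hat\Omega_{\rm eff}$ | $0.17\pm0.09$ | [5] |
| $m_0^2$ | $(0.8\pm0.2)$ GeV² | [18] |
| $\delta^2$ | $0.2$ GeV² | [16] |
| $k$ | $0\pm0.5$ (*) | |
| $h$ | $(0\pm2)$ GeV² (*) | |

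*Table 1: Input parameters. Entries marked (\*) are assumed ranges.*

The two assumed ranges are motivated as follows.

For $k$, eq. (19) gives a term $-2kB\,p_K\!\cdot p_\pi$ in $\langle\pi|\bar s(E-m_0^2/2)d|K\rangle$. This is the subtracted chromomagnetic matrix element computed in ref. [19], in whose normalization $|k|=11B_{CMO}/8$. Their chiral-limit and physical values, $B_{CMO}=0.076(23)$ and $0.273(69)$, correspond to $|k|\simeq0.10$ and $0.38$. With mesons at rest, the derivative term is not cleanly separated from quark-mass terms. We therefore use these numbers only to set the size of $k$.

For $h$, consider $\bar s_L\gamma_\mu[G_{\mu\nu},J_\nu]d_L$, which has the same dimension and colour structure as $O_G$. In the units of eq. (25), its value is about $m_0^2/2=0.4$ GeV². We allow $|h|$ to be five times larger.

The inputs give $\Lambda^2=1.18$ GeV², $B=2.17$ GeV, $r=438.5$ GeV⁻³ and

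$$\langle Q_6\rangle_0=-4B^2(f_K-f_\pi)B_6^{(1/2)}=-0.646\ \text{GeV}^3 .$$

Our results are the following.

**a)** Listing the $\Lambda^2$, $\delta^2$ and $m_0^2$ terms in this order,

$$\delta y_6=1.25\times10^{-3}\,\Big[0.311+0.027+0.593+0.87\,k+0.26\,\frac{h}{\text{GeV}^2}\Big].\tag{28}$$

The gradient term $K$ is half as large as the condensate term and has the same sign.

**b)** Equation (3) then gives

$$\delta(\epsilon'/\epsilon)=-\Big[0.40+0.37\,k+0.11\,\frac{h}{\text{GeV}^2}\Big]\times10^{-4}.\tag{29}$$

For $k=h=0$ this is $1.4\%$ of the $Q_6$ contribution, ten times less than $M_K^2/m_c^2$. The suppression comes from the factor $1/5$ in eq. (9) and from the absence of the large logarithm contained in $y_6$.

**c)** The error budget is given in table 2.

| Source | Error in units of $10^{-4}$ |
|---|---|
| $h$ | 0.22 |
| $k$ | 0.19 |
| higher orders in $\alpha_s$, $1/N$ and $p^2$ (50% assigned) | 0.20 |
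| photon and sea-quark terms (assigned) | 0.15 |
| $B_6^{(1/2)}$, $\hat\Omega_{\rm eff}$, $\mathrm{Im}\lambda_t$ | 0.08 |
| $m_0^2$ | 0.06 |

*Table 2: Uncertainties on the power correction.*

The fourth entry covers two effects that we have not computed.

The first is the photon penguin. Its coefficient per unit logarithm is $2\alpha/27\pi$. Multiplied by $(1\ \text{GeV}^2)/5m_c^2$ and by $\langle Q_7\rangle_2\simeq0.2$ GeV³ [4], it suggests a shift in ε′/ε of about $0.1\times10^{-4}$.

The second is the insertion of the dimension-six part of eq. (8) in $\langle Q_6\rangle_0$, which is suppressed by $1/N$. For other low-energy quantities such effects are a few per mille [20], which would again correspond to about $0.1\times10^{-4}$.

Adding the entries in quadrature,

$$\delta(\epsilon'/\epsilon)=(-0.4\pm0.4)\times10^{-4}.\tag{30}$$

With the nonet value $\hat\Omega_{\rm eff}=0.29$, the central shift is $-0.3\times10^{-4}$. The predictions (1) become

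$$\epsilon'/\epsilon=(17.0\pm6.1)\times10^{-4}\ \ \text{(octet)},\qquad \epsilon'/\epsilon=(13.6\pm5.2)\times10^{-4}\ \ \text{(nonet)}.\tag{31}$$

Both agree with experiment. Their errors are unchanged and remain dominated by $\langle Q_6\rangle_0$ and by isospin breaking.

Equation (30) is an estimate and not a bound, but its practical consequence depends little on our assumptions. To reach the experimental error of $2.3\times10^{-4}$, the correction would need $|h|\gtrsim17$ GeV² or $|k|\gtrsim5$, about ten times the ranges in table 1. Barring such an enhancement, which eq. (27) allows one to test, charm power corrections do not prevent a three-flavour calculation from matching the accuracy of the data.
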